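\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\m{{\mathfrak m}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title{Cyclotomic solutions of $Q$-systems and fixed points of periodic cluster transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every isolated fixed point of a cluster transformation of finite order has its coordinates in a cyclotomic field. It follows that, for any pair of $ADE$ Dynkin diagrams, all nowhere vanishing solutions of the $Q$-system are sums of roots of unity, and all solutions of the constant $Y$-system are cyclotomic. This extends the arithmetic content of the Kuniba--Nakanishi--Suzuki formula to all such solutions, and to systems like $(E_8,E_8)$ for which no description by quantum dimensions is available.
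\end{abstract}

\section{Introduction}

Let $\delta,\delta'$ be two $ADE$ Dynkin diagrams, with vertex sets $I,I'$ and Coxeter numbers $h,h'$. The $Q$-system of the pair $(\delta,\delta')$ is
\begin{equation}\label{Qsys}
\bigl(Q^{(i)}_k\bigr)^2=\prod_{l\sim k}Q^{(i)}_l+\prod_{j\sim i}Q^{(j)}_k,\qquad (i\in I,\ k\in I'),
\end{equation}
where $\sim$ denotes adjacency. Its companion is the constant $Y$-system
\begin{equation}\label{Ysys}
\bigl(Y^{(i)}_k\bigr)^2=\frac{\prod_{j\sim i}\bigl(1+Y^{(j)}_k\bigr)}{\prod_{l\sim k}\bigl(1+1/Y^{(i)}_l\bigr)},\qquad Y^{(i)}_k\in\C\setminus\{0,-1\},
\end{equation}
which is a form of Nahm's equation for the pair. For $\delta'=A_{\ell-1}$, (\ref{Qsys}) is the $\ell$-restricted $Q$-system of $\delta$. The system (\ref{Qsys}) has exactly one positive solution (see \cite[\S1]{NK}). It computes a central charge through a dilogarithm identity \cite{N1}, and the other solutions are expected to compute conformal dimensions. One would like to know what these numbers are.

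When $\delta'=A_{\ell-1}$, an answer comes from representation theory. The KNS conjecture \cite[\S14]{KNS} expresses the positive solution through quantum dimensions of Kirillov--Reshetikhin modules at $\exp(i\pi/(\ell+h))$. Lee \cite{L2} proved it in classical types. Gleitz \cite{Gl} proved it in type $E_6$, and showed that the quantum dimensions solve the system in types $E_7$ and $E_8$. Nahm and Keegan \cite{NK} found all nowhere vanishing solutions for $\delta$ of type $A$ or $D$. Recent work of Mizuno \cite{M} relates fusion rings to fixed points on the braid varieties underlying the restricted $Y$-systems. Quantum dimensions are values of characters at elements of finite order, and this is why roots of unity appear.

When neither diagram is of type $A$, no such interpretation is known. The positive solution has been computed for some pairs \cite{CF}. In general it is known that the solutions of (\ref{Qsys}) are algebraic integers \cite{NK}, and that those of (\ref{Ysys}) give torsion elements of the Bloch group \cite{L1}. Neither property implies that the solutions are cyclotomic. This is however suggested by the proposal of Cecotti, Neitzke and Vafa \cite{CNV}, which attaches Verlinde algebras to the fixed points of periodic $Y$-systems.

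In this paper we prove that the solutions are cyclotomic for every pair (Theorem~\ref{thmQ}), and that periodicity alone is responsible for this. The same conclusion holds for the isolated fixed points of \emph{any} cluster transformation of finite order (Theorem~\ref{thmA}).

The proof has three ingredients.
\begin{itemize}
\item[(i)] After quantization, with parameter $v$, a fixed point carries a twisted trace near each suitable root of unity. These traces are $p$-adic continuations of each other, up to a Frobenius twist of the fixed point. This is the gluing rule of the Habiro ring of a number field, introduced in \cite{GSWZ}.
\item[(ii)] By periodicity, enough of these traces satisfy linear differential equations in $v$. The argument is a version of Getzler's Gauss--Manin connection \cite{Ge}, in the spirit of \cite{CQ}.
\item[(iii)] A Diophantine argument, inspired by \cite{CC}, and a theorem of Dvornicich and Zannier \cite{DZ} show that series with properties (i) and (ii) are rational functions of a root of $v$.
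\end{itemize}
The $p$-adic continuation of such a function does not depend on the place above $p$. Hence neither does the action of Frobenius on the fixed points, and the Galois action is abelian.

\section{Statement of the main results}

\subsection{Mutation loops}

Let $B=(b_{ij})$ be a skew-symmetrizable integer $r\times r$ matrix, and put $[b]_+=\max(b,0)$. The mutation in direction $k$ \cite{FZ} changes $B$ by the usual rule, and changes two $r$-tuples of variables $x$, $y$ by
\begin{gather*}
x_k'=x_k^{-1}\Bigl(\prod_jx_j^{[b_{jk}]_+}+\prod_jx_j^{[-b_{jk}]_+}\Bigr),\qquad x_j'=x_j\quad(j\ne k),\\
y_k'=y_k^{-1},\qquad y_j'=y_j\,y_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}}\quad(j\neq k).
\end{gather*}
A \emph{mutation loop} $\gamma$ is a sequence of mutations, followed by a permutation of the indices, which takes $B$ to itself. It defines two birational maps $\phi_x,\phi_y$ of $(\C^*)^r$. We call $\gamma$ \emph{periodic} if $\phi_x^n=\mathrm{id}$ for some $n\ge1$. By the synchronicity theorem \cite[\S5]{N2}, this is equivalent to $\phi_y^n=\mathrm{id}$, and implies that $\gamma^n$ fixes the initial labelled seed for any choice of coefficients.

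The map $\phi_x$ is given by Laurent polynomials, and by a fixed point of $\phi_x$ we mean one in $(\C^*)^r$. By a fixed point of $\phi_y$ we mean a point $y\in(\C^*)^r$ such that none of the factors $1+y_k$ met along $\gamma$ vanishes, and $\phi_y(y)=y$.

\subsection{Main results}

\begin{theorem}\label{thmA}
Let $\gamma$ be a periodic mutation loop. Every isolated fixed point of $\phi_x$ or of $\phi_y$ has its coordinates in a cyclotomic field.
\end{theorem}

\begin{theorem}\label{thmQ}
Let $(\delta,\delta')$ be any pair of $ADE$ Dynkin diagrams.
\begin{itemize}
\item[(a)] In every solution of (\ref{Qsys}) in nonzero complex numbers, each $Q^{(i)}_k$ is a sum of roots of unity.
\item[(b)] Every solution of (\ref{Ysys}) lies in a cyclotomic field.
\item[(c)] Each entry of the positive solution of (\ref{Qsys}) is a totally real cyclotomic integer, and is at least as large as the absolute value of each of its conjugates.
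\end{itemize}
\end{theorem}

\begin{remark}
The properties in (c) are those of the dimensions of objects in a fusion category. Theorem~\ref{thmQ} also covers tadpoles and the other foldings of $ADE$ diagrams, whose solutions are the symmetric solutions for the unfolded pair. Our proof gives neither a closed formula nor a bound on the conductor. The pair $(D_4,E_6)$ is solved explicitly in Appendix~A.
\end{remark}

\subsection{Periodic quantum maps}

We shall deduce Theorem~\ref{thmA} from a statement on quantum tori. Let $\omega$ be a root of unity and $R=\Z[\omega][v^{\pm1}]$. Let $\lambda$ be an integral skew-symmetric form on $\Z^d$ with $\det\lambda\ne0$. The quantum torus $\cT$ is the $R$-algebra with basis $X^\alpha$ $(\alpha\in\Z^d)$ and product $X^\alpha X^\beta=v^{\lambda(\alpha,\beta)}X^{\alpha+\beta}$. Put $X_j=X^{e_j}$. Let $\Phi_m$ be the $m$th cyclotomic polynomial. For $m$ prime to the order of $\omega$, a superscript $(m)$ means that $\omega\mapsto\omega^m$ is applied to the coefficients.

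\begin{definition}
A \emph{periodic quantum map} consists of an $R$-subalgebra $\cU\subset\cT$ containing $X_1,\dots,X_d$, and an $R$-algebra automorphism $\sigma$ of $\cU$ with $\sigma^n=1$ for some $n\geq1$, such that:
\begin{itemize}
\item[(Q1)] there is a birational map $\phi$ of $(\C^*)^d$ such that, for all $j,k$, the element $\sigma^k(X_j)$ specializes at $v=1$ to the $j$th coordinate $g_{j,k}$ of $\phi^k$;
\item[(Q2)] there is a multiple $N$ of the order of $\omega$ such that, for all $j,k$ and all $m$ prime to $N$,
\[
\sigma^k(X_j)^m=g_{j,k}^{(m)}(X_1^m,\dots,X_d^m)\quad\text{in }\cT/(\Phi_m(v)).
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{thmT}
For a periodic quantum map, every isolated fixed point of $\phi$ in $(\C^*)^d$ has its coordinates in a cyclotomic field.
\end{theorem}

Theorem~\ref{thmT} is proved in \S\ref{prelim}--\S\ref{endT}, Theorem~\ref{thmA} in \S\ref{endA}, and Theorem~\ref{thmQ} in \S\ref{endQ}.

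\section{Proofs}

\subsection{Preliminaries}\label{prelim}

Fix a periodic quantum map and put $G_j=\sigma(X_j)$. For $m$ prime to $N$, let $Z_m$ be the set of isolated fixed points of $\phi^{(m)}$. It is a finite set of algebraic points, and depends only on $m$ modulo $N$. A holomorphic map of finite order is linearizable near a fixed point. Hence $1-d\phi^{(m)}_z$ is invertible for $z\in Z_m$.

Let $K$ be a finite Galois extension of $\Q$ containing $\omega$ and the coordinates of all these points. Replacing $N$ by a multiple, we assume that $N$ is divisible by $2n\det\lambda$ and by the discriminant of $K$, and that all the numbers $z_j$ and $\det(1-d\phi_z^{(m)})$ $(z\in Z_m)$ are units of $\cO_K[1/N]$. A place $w$ above a prime $p\nmid N$, of any number field containing $K$, determines a Frobenius element $\Fr_w\in\mathrm{Gal}(K/\Q)$. It maps $Z_m$ bijectively onto $Z_{mp}$.

For $u\in\cU$ and $\alpha\in\Z_{\ge0}^d$, both $X^{-\alpha}uX^\beta$ and $X^\beta uX^{-\alpha}$ lie in $\cU$ if the entries of $\beta$ are large. So the multiplicative set generated by $v^{\pm1}$ and the $X_j$ is a two-sided Ore set in the domain $\cU$. The same holds for its images under the $\sigma^k$, hence for the multiplicative set $S$ which these images generate. Put
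\[
\cA=S^{-1}\cU .
\]
Then $\sigma$ extends to $\cA$. Moreover $\cA$ contains $\cT$, and is the two-sided Ore localization of $\cT$ at $S$.

\subsection{Twisted traces at roots of unity}

Let $(\cO,\m)$ be a complete Noetherian local algebra over $\cO_K[1/N][v^{\pm1}]$, with residue field $\Bbbk$. Assume that $v$ has finite order $m$ in $\Bbbk^*$, with $m$ prime to $N$, and fix $z\in Z_m$.

Let $M$ be an $\cO$-module of finite length. Then $\Hom_R(\cT,M)$ is a $\cT$-bimodule, with $(atb)(u)=t(bua)$. Define shift operators by $(\Delta_jt)(X^\alpha)=t(X^{\alpha+me_j})$. Let $E(M)$ be the set of those $t$ which are killed by a power of each $\Delta_j-z_j$. It is a sub-bimodule, because multiplication by $X^\beta$ commutes with $\Delta_j$ up to a power of $v^m\in1+\m$. Explicitly, $t\in E(M)$ if and only if on each coset $\alpha+m\Z^d$ we have a finite expansion
\begin{equation}\label{quasi}
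t(X^{\alpha+m\beta})=z^\beta\sum_{\kappa\in\Z_{\geq0}^d}\binom{\beta_1}{\kappa_1}\cdots\binom{\beta_d}{\kappa_d}\mu_{\alpha,\kappa},\qquad \mu_{\alpha,\kappa}\in M.
\end{equation}
The $\mu_{\alpha,\kappa}$ are unique, so the functor $E$ is exact.

On $E(\Bbbk)$ the element $X_j^m$ acts on either side as $\Delta_j$. By (Q2), $\sigma^k(X_j)^m$ acts as $z_j$ plus a locally nilpotent operator. Thus the elements of $S$ act bijectively, on either side, on $E(\Bbbk)$, and by induction on the length on every $E(M)$. So $E(M)$ is an $\cA$-bimodule, and we extend $t\in E(M)$ to $\cA$ by $t(a)=(at)(1)$. Define the module of \emph{twisted traces}
\[
H(M)=\{t\in E(M): G_jt=tX_j\text{ for all }j\}.
\]
For $M$ finitely generated, define $E(M)$ and $H(M)$ as the inverse limits of their values on the $M/\m^iM$.

\begin{lemma}\label{rank1}
There is an element $t\in H(\cO)$, nonzero modulo $\m$, such that $\mu\mapsto t\mu$ is an isomorphism $M\to H(M)$ for every finitely generated $M$. It is unique up to a unit, and $\Delta_jt\equiv z_jt$ modulo $\m$.
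\end{lemma}

\begin{proof}
The operators $\Theta_j:t\mapsto G_jtX_j^{-1}$ commute, since the $G_j$ satisfy the same commutation relations as the $X_j$. The module $H(M)$ is $H^0$ of the Koszul complex of the $\Theta_j-1$ on $E(M)$. We first show that for $M=\Bbbk$ this complex has no higher cohomology, and that $\dim H(\Bbbk)=1$.

By (Q2), on $E(\Bbbk)$ we have
\[
P_j:=\Theta_j^m-1=g_{j,1}^{(m)}(\Delta)\Delta_j^{-1}-1 .
\]
Since $1-d\phi_z^{(m)}$ is invertible over $\Bbbk$, the $P_j$ form a regular system of parameters of $\Bbbk[[\Delta_1-z_1,\dots,\Delta_d-z_d]]$. Over this ring, $E(\Bbbk)$ is a sum of $m^d$ copies of the injective hull of $\Bbbk$.

Decompose $E(\Bbbk)$ into joint generalized eigenspaces of the $\Theta_j$. The eigenvalues are $m$th roots of unity. If one of them differs from $1$, the Koszul complex of that summand is acyclic. On the remaining summand, $P_j$ is $\Theta_j-1$ times an invertible polynomial in $\Theta_j$, because $m\ne0$ in $\Bbbk$. This summand is injective, so its higher Koszul cohomology vanishes.

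The space $H(\Bbbk)$ is killed by the $P_j$, hence by the $\Delta_j-z_j$. So it lies in the dual of $\cT_z=(\cT\otimes_R\Bbbk)/(X_j^m-z_j)$. As $m$ is prime to $2\det\lambda$, the algebra $\cT_z$ is central simple, and its dual is isomorphic to $\cT_z$ as a bimodule. By (Q2), $X_j\mapsto G_j$ defines an endomorphism of $\cT_z$. It is an inner automorphism by the Skolem--Noether theorem. Hence $\dim H(\Bbbk)=1$.

By induction on the length, the higher cohomology vanishes for every $M$ of finite length, and $H$ is exact on such modules. So a nonzero element of $H(\Bbbk)$ lifts to some $t\in H(\cO)$. The map $M\to H(M)$ is bijective for $M=\Bbbk$. It is therefore bijective for $M$ of finite length by the five lemma, and for $M$ finitely generated by passing to the limit.
\end{proof}

Let $\zeta$ be a root of unity of order $m$ prime to $N$, and let $z\in Z_m$. We denote by $t_{z,\zeta}$ the twisted trace given by Lemma~\ref{rank1} for $\cO=K(\zeta)[[v-\zeta]]$.

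Let $p\nmid Nm$ be a prime and let $\eta^p=1$. Let $w$ be a place above $p$ of a number field $K'\supset K(\zeta,\eta)$, with completed ring of integers $\cO_w$. We denote by $t_w$ the twisted trace attached to $z$ for
\[
\cO=\cO_w[[v-\zeta]]=\cO_w[[v-\zeta\eta]].
\]
Elements of this ring can be expanded at $\zeta\eta$ as well as at $\zeta$. Either expansion is an injective ring homomorphism commuting with $d/dv$.

\begin{lemma}\label{glue}
Put $z'=z$ if $\eta=1$, and $z'=\Fr_w(z)$ otherwise. As a function on $\cA$, the expansion of $t_w$ at $\zeta\eta$ is $t_{z',\zeta\eta}$ times a unit of $K'_w[[v-\zeta\eta]]$.
\end{lemma}

\begin{proof}
Fix $i\ge1$ and put $M=\cO/(v-\zeta\eta)^i$. Let $E'$ be the module $E(K'[v]/(v-\zeta\eta)^i)$, formed in characteristic $0$ with respect to $z'$. Its shift operators are $\Delta_j$ if $\eta=1$, and $\Delta_j^p$ otherwise. In the second case $\Delta_j^p-z_j'\equiv(\Delta_j-z_j)^p$ modulo $\m$.

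By (\ref{quasi}), any element of $E'$ becomes $M$-valued after multiplication by a power of $p$. By the preceding congruence it then lies in $E(M)$. We obtain an inclusion of $\cT$-bimodules $E'\subset E(M)[1/p]$. It is $\cA$-linear, because $S$ acts bijectively on both.

By Lemma~\ref{rank1}, we thus have $t_{z',\zeta\eta}\equiv t_w\mu_i$ modulo $(v-\zeta\eta)^i$ for a unique $\mu_i\in M[1/p]$. This element is a unit, since $t_{z',\zeta\eta}$ is nonzero at $v=\zeta\eta$. Now let $i\to\infty$.
\end{proof}

Call $(z,\zeta)$ \emph{regular} if the order of $\zeta$ is squarefree and $t_{z,\zeta}(1)$ is a unit. In this case we normalize by $t_{z,\zeta}(1)=1$. The pairs $(z,1)$ are regular, because $t_{z,1}$ reduces at $v=1$ to a multiple of the evaluation at $z$.

\begin{proposition}\label{habiro}
Let $(z,\zeta)$ be regular, let $a\in\cA\otimes_{\Z[\omega]}\cO_K$, and put $f=t_{z,\zeta}(a)$.
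\begin{itemize}
\item[(i)] At every finite place $w\nmid N$, the series $f$ is a quotient of two elements of $\cO_w[[v-\zeta]]$.
\item[(ii)] The following holds for all but finitely many primes $p$, and for all $p\nmid N$ if $\zeta=1$. If $\eta$ has order $p$ and $w\mid p$, then $f\in\cO_w[[v-\zeta]]$, the pair $(\Fr_w(z),\zeta\eta)$ is regular, and the expansion of $f$ at $\zeta\eta$ is $t_{\Fr_w(z),\zeta\eta}(a)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $w\mid p$. If $p$ does not divide the order of $\zeta$, then $f=t_w(a)/t_w(1)$ by Lemma~\ref{glue} with $\eta=1$. Otherwise, apply the lemma to $\Fr_w^{-1}(z)$ and the prime-to-$p$ part of $\zeta$.

(ii) By the last assertion of Lemma~\ref{rank1}, the numbers $t_{z,\zeta}(X^\alpha)|_{v=\zeta}$ take finitely many values up to monomials in the $z_j$. So they are all $w$-integral for almost all $w$, and for all $w\nmid N$ if $\zeta=1$. For such $w$, prime to $N$ and to the order of $\zeta$, we have $t_w=t_w(1)\,t_{z,\zeta}$. As $t_w$ is nonzero modulo $\m$, the element $t_w(1)$ is a unit of $\cO_w[[v-\zeta]]$. The assertions now follow from Lemma~\ref{glue}.
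\end{proof}

\subsection{Differential equations}

Put $v=e^\hbar$, $\KK=K(v)\subset K((\hbar))$, and $\partial=d/d\hbar=v\,d/dv$. An element of $K((\hbar))$ is \emph{holonomic} if it satisfies a nonzero linear differential equation over $\KK$. The holonomic elements form a $\KK$-vector space. We write $t_z=t_{z,1}$ for $z\in Z_1$.

\begin{proposition}\label{ode}
There is an element $a\in\cA\otimes_{\Z[\omega]}\cO_K$ such that the series $t_z(a)$ $(z\in Z_1)$ are holonomic and pairwise distinct.
\end{proposition}

The proof needs two lemmas. Let $\widehat\cT=K[[x_1,\dots,x_d,\hbar]]$ with the Moyal product, so that $e^{\alpha\cdot x}*e^{\beta\cdot x}=e^{\hbar\lambda(\alpha,\beta)}e^{(\alpha+\beta)\cdot x}$. This is the Weyl algebra with relations $[x_i,x_j]=2\hbar\lambda_{ij}$, completed for the grading $\deg x_j=1$, $\deg\hbar=2$. Fix $z\in Z_1$. The homomorphism $X^\alpha\mapsto z^\alpha e^{\alpha\cdot x}$ sends $\sigma^k(X_j)$ to a series with constant term $z_j$. So it extends to $\iota_z:\cA\to\widehat\cT$.

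Put $\xi_j=\log_*(\iota_z(G_j)/z_j)$. The commutation relations of the $G_j$ give $e^{\mathrm{ad}\,\xi_i}(\xi_j)=\xi_j+2\hbar\lambda_{ij}$, hence $[\xi_i,\xi_j]=2\hbar\lambda_{ij}$. So $x_j\mapsto\xi_j$ defines a continuous $K[[\hbar]]$-algebra endomorphism of $\widehat\cT$, which we again denote by $\sigma$. We have $\sigma\iota_z=\iota_z\sigma$ on the $X_j$, hence on $\cA$. Therefore $\sigma^n=1$ on $\widehat\cT$.

By (\ref{quasi}), $\iota_z$ identifies the bimodule $E(K[[\hbar]])$ with the space of continuous $K[[\hbar]]$-linear maps $\widehat\cT\to K[[\hbar]]$. The span of $\iota_z(\cT)$ is dense, so $H(K[[\hbar]])$ consists of those maps $t$ for which
\begin{equation}\label{tw}
t(ab)=t(b\,\sigma(a)),\qquad(a,b\in\widehat\cT).
\end{equation}
By Lemma~\ref{rank1}, any such $t$ equals $t(1)t_z$.

\begin{lemma}\label{euler}
There is a derivation $\mathbb D$ of $\widehat\cT[\hbar^{-1}]$ which extends $\partial$, commutes with $\sigma$, and satisfies $t_z\circ\mathbb D=\partial\circ t_z$.
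\end{lemma}

\begin{proof}
The degree operator $2\hbar\partial+\sum_jx_j\partial/\partial x_j$ is a derivation of $\widehat\cT$. Let $\mathcal E$ be the average of its conjugates under $1,\sigma,\dots,\sigma^{n-1}$. The map $2\hbar\partial\circ t_z-t_z\circ\mathcal E$ is continuous and $K[[\hbar]]$-linear. It satisfies (\ref{tw}) and kills $1$, so it is zero. Take $\mathbb D=\mathcal E/2\hbar$.
\end{proof}

\begin{lemma}\label{gm}
Let $\widehat\cB$ be a $K((\hbar))$-algebra with a derivation $\mathbb D$ extending $\partial$, and a $K((\hbar))$-linear trace $\tau$ such that $\tau\circ\mathbb D=\partial\circ\tau$. Let $\cC$ be a $\KK$-algebra whose Hochschild homology vanishes in degrees $>d$, and let $e$ be an idempotent matrix over $\widehat\cB\otimes_\KK\cC$. Then $(\tau\otimes\psi)(\tr e)$ is holonomic for every $\KK$-linear trace $\psi:\cC\to\KK$.
\end{lemma}

\begin{proof}
Write $\cC=\cF/J$ with $\cF$ a free $\KK$-algebra. Let $\mathcal V$ be the space of traces $\psi:\cF\to\KK$ which kill some power $J^i$. For such $\psi$, lift $e$ to an idempotent $\tilde e$ over $\widehat\cB\otimes\cF/J^{i+1}$, and put
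\[
\langle\psi\rangle=(\tau\otimes\psi)(\tr\tilde e).
\]
Lifts exist and are conjugate, so this defines a $\KK$-linear map on $\mathcal V$. We show that its image is stable under $\partial$ and finite-dimensional.

Let $\partial$ act on $\cF$ by differentiating the coefficients of the words. This is a derivation, so $\partial J^{i+1}\subset J^i$. Hence $\nabla\psi=\partial\circ\psi-\psi\circ\partial$ lies in $\mathcal V$ and kills $J^{i+1}$. Moreover $\mathbb D'=\mathbb D\otimes1+1\otimes\partial$ is a derivation from $\widehat\cB\otimes\cF/J^{i+1}$ to $\widehat\cB\otimes\cF/J^i$, and
\[
\partial\circ(\tau\otimes\psi)=(\tau\otimes\psi)\circ\mathbb D'+\tau\otimes\nabla\psi .
\]
Since $\mathbb D'\tilde e=[[\mathbb D'\tilde e,\tilde e],\tilde e]$ is a commutator, we get $\partial\langle\psi\rangle=\langle\nabla\psi\rangle$.

For the finiteness we use standard facts on cyclic cohomology \cite{Lo}. The trace $\psi$ has a class in the periodic cyclic cohomology $HP^0(\cF/J^i)$. This group equals $HP^0(\cC)$, by Goodwillie's theorem on nilpotent ideals \cite[\S II.5]{Go}. By Connes' exact sequence and the hypothesis on $\cC$, the class is represented by a cyclic cocycle $\chi$ on $\cC$ of degree $2d$.

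The product with $\tau$, given on cochains by
\[
(\tau\#\chi)(b_0\otimes c_0,\dots,b_l\otimes c_l)=\tau(b_0\cdots b_l)\,\chi(c_0,\dots,c_l),
\]
is a morphism of cocyclic modules. The pairing with an idempotent depends only on the periodic class. So $\langle\psi\rangle$ is a rational multiple of $(\tr\#\tau\#\chi)(e,\dots,e)$. Choose finitely many $b_s\in\widehat\cB$ such that the entries of $e$ lie in $\sum_sb_s\otimes\cC$. Then $\langle\psi\rangle$ lies in the $\KK$-span of the finitely many elements $\tau(b_{s_0}\cdots b_{s_{2d}})$, which do not depend on $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ode}]
We first extend scalars from $R$ to the local ring $K[v]_{(v-1)}$. Let $\Gamma=\Z/n$ act through $\sigma$, and let $\cB=\cA\rtimes\Gamma=\bigoplus_k\cA\sigma^k$. By (\ref{tw}), the formula $\tau_z(\sum_ka_k\sigma^k)=t_z(a_1)$ defines a trace on $\widehat\cT\rtimes\Gamma$, hence on $\cB$. The same construction for the periodic quantum map $\sigma^{-1}$ gives a trace $\tau_z^-$ supported on $\cA\sigma^{-1}$.

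\medskip
\textbf{(a) The class of the diagonal.} The algebra $\cT\otimes\cT^{op}$ is free over the commutative Laurent polynomial ring in the $X_j\otimes X_j^{-1}$. So the Koszul complex of the $X_j\otimes X_j^{-1}-1$ is a resolution of $\cT$, of length $d$, by free bimodules of finite rank. Ore localization is flat and $\cA\otimes_\cT\cA=\cA$. Hence $\cA$, and also $\cB$, has such a resolution by $\cA$-bimodules.

Since $n$ is invertible, Schanuel's lemma and Maschke's argument show that $\cB$ has a resolution of length $d$ by finitely generated projective $\cB\otimes\cB^{op}$-modules. In particular its Hochschild homology vanishes in degrees $>d$. Represent the terms of this resolution by idempotent matrices $e_0,\dots,e_d$, and put
\[
\Omega=\sum_l(-1)^l\tr e_l\ \in\ \cB/[\cB,\cB]\otimes\cB/[\cB,\cB].
\]

\textbf{(b) Its local values.} We claim that for $z,z'\in Z_1$,
\begin{equation}\label{lef}
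(\tau_z\otimes\tau_{z'}^-)(\Omega)\equiv\delta_{z,z'}\,\frac{\det(1-d\phi_z^{-1})}{n}\pmod\hbar .
\end{equation}
The resolution remains exact modulo $v-1$, because all its modules are torsion-free. The ring $\cA/(v-1)$ is the coordinate ring of the $\phi$-stable open set $U$ on which no $g_{j,k}$ vanishes. The terms of the resolution become $\Gamma\times\Gamma$-equivariant vector bundles on $U\times U$.

Modulo $\hbar$, the value $(\tau_z\otimes\tau_{z'}^-)(\tr e_l)$ is the coefficient of $\sigma\otimes\sigma^{-1}$ in the evaluation of $\tr e_l$ at $(z,z')$. This is $n^{-2}$ times the trace of $\sigma^{-1}\otimes\sigma$ on the fibre of the $l$th bundle. So the left side of (\ref{lef}) is $n^{-2}$ times the alternating trace of $b\mapsto\sigma^{-1}b\sigma$ on the derived fibre of $\cB/(v-1)$ at $(z,z')$.

Now $\cB/(v-1)$ is the direct sum of the structure sheaves of the graphs of the $n$ maps $\phi^k$. If $z\ne z'$, none of these graphs contains $(z,z')$. If $z=z'$, each of them contributes the exterior algebra of its conormal space, which is equivariantly isomorphic to $T_z^*U$. This proves (\ref{lef}). In particular, the matrix $\bigl((\tau_z\otimes\tau^-_{z'})(\Omega)\bigr)_{z,z'}$ is invertible.

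\medskip
\textbf{(c) Conclusion.} Extend scalars to $\KK$ and write $\Omega=\sum_ia_i\otimes b_i$, with the $b_i$ linearly independent in $\cB/[\cB,\cB]$. Choose traces $\psi_i:\cB\to\KK$ with $\psi_i(b_j)=\delta_{ij}$. Then $\tau_z(a_i)=(\tau_z\otimes\psi_i)(\Omega)$. This is holonomic by Lemmas~\ref{euler} and~\ref{gm}, applied to $\widehat\cB=\widehat\cT[\hbar^{-1}]\rtimes\Gamma$ and $\cC=\cB^{op}$.

By (b), the vectors $(\tau_z(a_i))_i$ $(z\in Z_1)$ are pairwise distinct. So the $\tau_z$ take pairwise distinct values on a general $K$-linear combination of the $a_i$. Lift this combination to $\cB$, take the coefficient of $\sigma$, and clear denominators.
\end{proof}

\subsection{Rigidity}

We fix $a$ as in Proposition~\ref{ode}. In this subsection we also fix $z\in Z_1$, and put $f=t_z(a)\in K[[v-1]]$. A \emph{split prime} means a prime $p\nmid N$ which splits completely in $K$. For such a prime, $\Fr_w=1$ for all $w\mid p$.

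\begin{proposition}\label{alg}
The series $f$ is algebraic over $K(v)$.
\end{proposition}

\begin{proof}
Suppose not. Let $\mathcal L\in\cO_K[v][d/dv]$ be a nonzero operator killing $f$, with leading coefficient $L(v)$. Choose a root of unity $\zeta_0$, whose order is a split prime $p_0$, such that $L(\zeta_0)\ne0$. Put $f_0=t_{z,\zeta_0}(a)$.

For each other split prime $p$, choose $\eta_p$ of order $p$ and put $\zeta_p=\zeta_0\eta_p$. We discard finitely many $p$, so that $L(\zeta_p)\ne0$ and Proposition~\ref{habiro}(ii) applies to $(z,\zeta_0)$ and $p$. Put $f_p=t_{z,\zeta_p}(a)$. Then $f_0$ is a re-expansion of $f$, and $f_p$ is a re-expansion of $f_0$. So all these series are killed by $\mathcal L$ and are transcendental over $K(v)$.

Let $\cP$ be a finite set of such primes $p$, and let $K'$ be a number field containing $K$ and the $\zeta_i$ $(i\in\{0\}\cup\cP)$. For a place $w$ of $K'$, let $|\cdot|_w$ extend the usual real or $p$-adic absolute value, and let $n_w=[K'_w:\Q_w]/[K':\Q]$. The product formula reads $\sum_wn_w\log|c|_w=0$.

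\medskip
\textbf{(a) Uniform radii of convergence.} There is an $\varepsilon\in(0,1)$, depending only on $\mathcal L$, such that at every place $w$ the radius of convergence of $f_i$ exceeds
\[
\rho_{i,w}:=\varepsilon\min(1,|L(\zeta_i)|_w).
\]
Indeed, at an archimedean place the radius is at least the distance from $\zeta_i$ to the zeros of $L$. At a finite place, $L^jf_i^{(j)}$ is an $\cO_K[v]$-linear combination of the derivatives of $f_i$ of order less than that of $\mathcal L$, and $|j!|_w\ge2^{-j}$.

The height of $L(\zeta_i)$ is bounded in terms of $L$. Hence there is a constant $C>0$, \emph{independent of $i$ and $\cP$}, such that
\begin{equation}\label{size}
\sum_{w\mid N\infty}n_w\log(1/\rho_{i,w})\le C .
\end{equation}

\textbf{(b) An auxiliary polynomial.} Let $D$ be a large integer and $k=\lceil D^{3/2}\rceil$. Implied constants may depend on $\cP$, but not on $D$. The series $f_0$ is integral at almost all places, and has a positive radius of convergence at every place. So the first $k$ Taylor coefficients at $\zeta_0$ of the $v^if_0^j$ $(0\le i,j<D)$ have a common denominator, and conjugates, bounded by $e^{O(k)}$.

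By Siegel's lemma there is a nonzero $P\in\Z[v,y]$, of degree $<D$ in each variable, such that $P(v,f_0)$ vanishes to order at least $k$ at $\zeta_0$, and whose coefficients are bounded by $e^{O(k^2/D^2)}=e^{O(D)}$. None of the series $P(v,f_i)$ is zero. Let $c_i(v-\zeta_i)^{k_i}$ be the first nonzero term of $P(v,f_i)$. We have $k_0\ge D^{3/2}$.

\medskip
\textbf{(c) Estimates.} For $w\mid N\infty$, Cauchy's inequality gives
\[
\log|c_i|_w\le k_i\log(1/\rho_{i,w})+O(D).
\]
For the other places, Proposition~\ref{habiro} gives $f_i=u_1/u_2$ with $u_1,u_2\in\cO_w[[v-\zeta_i]]$, where $u_2=1$ for almost all $w$. The series $u_2^DP(v,f_i)$ is integral. Looking at its first nonzero term, we get $\log|c_i|_w\le O(D)$, and $\log|c_i|_w\le0$ outside a finite set of places independent of $D$.

There are better bounds when $w\mid p$ with $p\in\cP$. The element $P(v,f_0)$ of $\cO_w[[v-\zeta_0]]$ has expansion $P(v,f_p)$ at $\zeta_p$. Its coefficients lie in an unramified extension of $\Q_p$, over which the primitive $p$th roots of unity are conjugate. So it is divisible in $\cO_w[[v-\zeta_0]]$ by
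\[
(v-\zeta_0)^{k_0}\prod_{j=1}^{p-1}(v-\zeta_0\eta_p^j)^{k_p}.
\]
Hence $|c_0|_w\le p^{-k_p}$ and $|c_p|_w\le p^{-k_0/(p-1)}$.

\medskip
\textbf{(d) The contradiction.} The product formula for $c_0$ and for $c_p$, together with (\ref{size}), gives
\[
\sum_{p\in\cP}k_p\log p\le Ck_0+O(D),\qquad \frac{\log p}{p-1}\,k_0\le Ck_p+O(D)\quad(p\in\cP).
\]
Substitute the second inequality into the first, divide by $k_0$, and let $D\to\infty$. We obtain
\[
\sum_{p\in\cP}\frac{(\log p)^2}{p-1}\le C^2 .
\]
The split primes have positive density, so this fails for $\cP$ large enough.
\end{proof}

Let $K^c$ be the field generated by $K$ and all roots of unity. We use the following form of Hilbert's irreducibility theorem.

\begin{theorem}[{\cite[Corollary 1]{DZ}}]\label{DZ}
Let $\Pi\in K^c[x,y]$ have positive degree in $y$, and suppose that $\Pi(x^j,y)$ is irreducible in $K^c[x,y]$ for every $j\ge1$. Then $\Pi(\zeta,y)$ is irreducible in $K^c[y]$ for all but finitely many roots of unity $\zeta$.
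\end{theorem}

For $\nu\ge1$, let $v^{1/\nu}\in\Q[[v-1]]$ be the binomial series. It lies in $\Z_p[[v-1]]$ if $p\nmid\nu$. Its expansion at a root of unity $\eta$ of order $p$ is then
\begin{equation}\label{root}
\eta'\,(v/\eta)^{1/\nu}\in\Q(\eta)[[v-\eta]],
\end{equation}
where $\eta'$ is the $p$th root of unity such that $\eta'^\nu=\eta$. Note that (\ref{root}) does not depend on the place above $p$.

\begin{proposition}\label{rat}
We have $f\in K(v^{1/\nu})$ for some $\nu\ge1$.
\end{proposition}

\begin{proof}
Using Proposition~\ref{alg}, choose $\nu$ such that the degree of $f$ over $K^c(v^{1/\nu})$ is minimal. Let $\Pi\in K^c[x,y]$ be irreducible with $\Pi(v^{1/\nu},f)=0$. Both series have coefficients in $K$, so we may take $\Pi\in K[x,y]$. By minimality, every $\Pi(x^j,y)$ is irreducible over $K^c$.

Let $p\nmid\nu$ be a split prime and let $\eta$ have order $p$. Evaluate the relation $p$-adically at $v=\eta$. By Proposition~\ref{habiro}(ii), the value of $f$ lies in $K(\eta)$. So $\Pi(\eta',y)$ has a root in $K^c$. There are infinitely many such $p$, and Theorem~\ref{DZ} gives $\deg_y\Pi=1$.
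\end{proof}

\subsection{Proof of Theorem~\ref{thmT}}\label{endT}

By Propositions~\ref{ode} and~\ref{rat}, there are an integer $\nu$ and pairwise distinct rational functions $F_z\in K(x)$ $(z\in Z_1)$ such that $t_z(a)=F_z(v^{1/\nu})$. Let $p\nmid N\nu$ be any prime, let $\eta$ have order $p$, and let $w$ be a place of $K(\eta)$ above $p$. Proposition~\ref{habiro}(ii) and (\ref{root}) give
\[
t_{\Fr_w(z),\eta}(a)=F_z\bigl(\eta'(v/\eta)^{1/\nu}\bigr)\quad\text{in }K(\eta)((v-\eta)).
\]
Let $w'$ be another place above $p$, and put $z'=\Fr_{w'}^{-1}\Fr_w(z)\in Z_1$. The left side is the same for $(w,z)$ and for $(w',z')$. Hence $F_z=F_{z'}$, and $z=z'$.

As $w'$ varies, $\Fr_{w'}$ runs through the conjugacy class of $\Fr_w$. By Chebotarev's theorem, every element of $\mathrm{Gal}(K/\Q)$ occurs as some $\Fr_w$. So every commutator of this group fixes $Z_1$ pointwise. The coordinates of the points of $Z_1$ therefore lie in an abelian extension of $\Q$, and the Kronecker--Weber theorem finishes the proof. \qed

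\subsection{Proof of Theorem~\ref{thmA}}\label{endA}

The matrix $B$ may be singular, so we add frozen variables before quantizing. We must do so without destroying the periodicity or the isolation of the fixed point.

\medskip
\textbf{(a) Frozen variables.} Mutations act separately on each row added to $B$. By synchronicity, $\gamma$ thus acts on the set $\Z^r$ of possible rows by a bijection of order dividing $n$. Let $J$ be the union of the orbits of the standard basis vectors. Let $\widetilde B$ be obtained from $B$ by adding the elements of $J$ as frozen rows. It has rank $r$, and $\gamma$ extends to a loop of $\widetilde B$ of period $n$, which permutes $J$.

A mutation replaces $\widetilde B$ by $E\widetilde BF$, where $E,F$ are invertible and $E$ is the identity on $\Q^J$ \cite[\S3]{BZ}. So the intersection $V$ of $\Q^J$ with the column span of $\widetilde B$ is stable under the permutation of $J$. Choose a stable complement $V'$ of $V$ in $\Q^J$, and put
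\[
\Lambda_0=\Z^J/(V'\cap\Z^J),\qquad\Lambda=\Z^r\oplus\Lambda_0 .
\]
We identify $\Lambda$ with $\Z^d$ by choosing a basis of $\Lambda_0$. The images $\beta_1,\dots,\beta_r\in\Lambda$ of the columns of $\widetilde B$ are linearly independent, and their rational span contains $\Lambda_0$.

\medskip
\textbf{(b) The form.} Choose positive integers $d_i$ with $d_ib_{ij}=-d_jb_{ji}$. By averaging, we may take them invariant under the permutation in $\gamma$. Consider the rational skew forms $\lambda$ on $\Lambda$ such that
\begin{equation}\label{compat}
\lambda(\beta_i,\alpha)=d_i\alpha_i,\qquad(1\le i\le r,\ \alpha\in\Lambda).
\end{equation}
They exist, because the $\beta_i$ are independent and $(d_ib_{ij})$ is skew. They are nondegenerate: an element of the radical lies in $\Lambda_0$, hence in the span of the $\beta_i$, hence is zero by (\ref{compat}).

Their pull-backs to $\Z^r\oplus\Z^J$ are exactly the forms compatible with $\widetilde B$ and $(d_i)$, in the sense of \cite{BZ}, whose radical contains $V'$. The loop acts on this affine space. The action has order dividing $n$, because the mutations of $\lambda$ are the matrices of one log-canonical Poisson bracket in the successive clusters \cite{GSV}. After averaging, and rescaling $\lambda$ and the $d_i$, we obtain an integral form $\lambda$ fixed by the loop.

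\medskip
\textbf{(c) Quantization.} The loop now defines an automorphism $\tilde\sigma$ of the quantum cluster algebra of $(\widetilde B,\lambda)$. The elements $\tilde\sigma^k(X_i)$ are Laurent polynomials \cite[Corollary 5.2]{BZ}, and specialize at $v=1$ to the classical cluster variables. The quantum and classical exchange graphs coincide \cite[Theorem 6.1]{BZ}, so $\tilde\sigma^n=1$.

Let $\widetilde\cU$ be the algebra generated by the $\tilde\sigma^k(X_i)$ and the frozen Laurent monomials. Let $\cU$ be its image in the quantum torus $\cT$ of $(\Lambda,\lambda)$. Suppose that $u\in\widetilde\cU$ maps to $0$. For some $\alpha\in\Z^r_{\geq0}$, the element $X^\alpha u$ lies in the ideal of $\widetilde\cU$ generated by the $X^\kappa-1$ $(\kappa\in V'\cap\Z^J)$. This ideal is $\tilde\sigma$-stable, and $\tilde\sigma(X^\alpha)$ has a nonzero image in the domain $\cT$. Hence $\tilde\sigma(u)$ maps to $0$. So $\tilde\sigma$ induces an automorphism $\sigma$ of $\cU$, which satisfies (Q1) with $\omega=1$.

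Property (Q2) is the quantum Frobenius property of Fock and Goncharov \cite{FG}. It is clear for frozen monomials, and follows for cluster variables by induction on the number of mutations. Indeed, let $m$ be prime to $2\prod_id_i$, and work in the skew field of fractions of $\cT/(\Phi_m(v))$. An exchange relation writes the new variable as a sum of two Laurent monomials in the previous cluster. These commute up to $v^{\pm2d_k}$, which is a primitive $m$th root of unity. So the $m$th power of the sum is the sum of the $m$th powers, and the $m$th powers satisfy the classical exchange relation.

Let $\mathbb T=\Hom(\Lambda,\C^*)$. Let $\pi:\mathbb T\to(\C^*)^r$ be the surjection $x\mapsto(x^{\beta_i})_i$, and let $\mathbb S$ be its kernel. The quantum cluster variables are homogeneous for the grading by $\Lambda/\sum_i\Z\beta_i$. So for $\epsilon\in\mathbb S$ of finite order, the automorphism $X^\alpha\mapsto\epsilon^{-\alpha}X^\alpha$ multiplies each of the finitely many elements $\sigma^k(X_j)$ by a root of unity. Composing it with $\sigma$, over a suitable ring $\Z[\omega]$, we see that $\epsilon^{-1}\phi$ also comes from a periodic quantum map.

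\medskip
\textbf{(d) Fixed points.} The restriction of $\phi$ to the subtorus $\mathbb T_0$ on which the frozen monomials equal $1$ is $\phi_x$. We also have $\pi\circ\phi=\phi_y\circ\pi$ \cite[Proposition 3.9]{FZ}. The map $\phi$ preserves the Poisson bracket defined by $\lambda$, and acts on the frozen monomials through an automorphism $\sigma_0$ of $\Lambda_0$.

For $\kappa\in\Lambda_0$, the Hamiltonian flow of $\log x^\kappa$ is the translation by the one-parameter subgroup $s\mapsto s^{\lambda(\kappa,\cdot)}$. By (\ref{compat}) these subgroups lie in $\mathbb S\cap\mathbb T_0$, and by a dimension count they generate the identity component $\mathbb S^\circ$. Therefore
\[
\phi(\theta x)=\psi(\theta)\phi(x),\qquad(\theta\in\mathbb S^\circ),
\]
where the automorphism $\psi$ of $\mathbb S^\circ$ acts on $\mathrm{Lie}\,\mathbb S^\circ\cong\Lambda_0\otimes\C$ as $\sigma_0^{-1}$.

Let $z\in\mathbb T_0$ be an isolated fixed point of $\phi_x$. Then $\sigma_0$ has no nonzero fixed vector, since the corresponding flow would move $z$ through fixed points of $\phi_x$. So the frozen coordinates of the fixed points of $\phi$ take finitely many values, and $z$ is an isolated fixed point of $\phi$. Theorem~\ref{thmT} applies to it.

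Let $y$ be an isolated fixed point of $\phi_y$. Again $\sigma_0$ has no nonzero fixed vector. Otherwise there would be a nonconstant $\phi_y$-invariant monomial, and $d\phi_y$ would have the eigenvalue $1$ at $y$.

Choose $x\in\pi^{-1}(y)$. No factor $1+y_k$ vanishes along the loop, so $\phi(x)\in\mathbb T$, and $\phi(x)=\epsilon x$ with $\epsilon\in\mathbb S$. Replacing $x$ by $\theta x$ multiplies $\epsilon$ by $\psi(\theta)\theta^{-1}$, which can be any element of $\mathbb S^\circ$. So we may assume that $\epsilon$ has finite order. The fixed points of $\epsilon^{-1}\phi$ near $x$ lie above $y$, hence in $\mathbb S^\circ x$, and this coset contains only finitely many of them. By Theorem~\ref{thmT}, $x$ is cyclotomic, and so is $y=\pi(x)$. \qed

\subsection{Proof of Theorem~\ref{thmQ}}\label{endQ}

Let $A$ and $A'$ be the adjacency matrices of $\delta$ and $\delta'$, regarded as commuting matrices indexed by $I\times I'$. On the index set $(I\times I')\times\{0,1\}$, put
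\[
B=\begin{pmatrix}0&A'-A\\A-A'&0\end{pmatrix}.
\]
Let $\gamma$ consist in mutating at all indices of the first block, and then exchanging the two blocks. This is a mutation loop because $AA'=A'A$. The map $\phi_y$ is the time evolution of the $Y$-system of $(\delta,\delta')$, acting on $(Y(u),Y(u-1)^{-1})$. By Keller's theorem \cite{Ke}, $\phi_y^{2(h+h')}=\mathrm{id}$.

The fixed points of $\phi_x$ are the points $(Q,Q)$, where $Q$ is a nowhere vanishing solution of (\ref{Qsys}). Those of $\phi_y$ are the points $(Y,Y^{-1})$, where $Y$ solves (\ref{Ysys}). We check that both sets are finite, by the argument of \cite[Theorem 1.1]{NK}.

In multi-index notation, consider the system
\begin{equation}\label{twisted}
Q^2=Q^{A'}+\epsilon\,Q^{A},
\end{equation}
where $\epsilon$ is a vector of roots of unity. Let $\varpi$ be the tensor product of the Perron--Frobenius eigenvectors of the two diagrams. Then $A\varpi<2\varpi$ and $A'\varpi<2\varpi$ componentwise. Give the variable $Q_c$ $(c\in I\times I')$ the weight $\varpi_c$. Replacing $Q_c^2$ by the right side of (\ref{twisted}) lowers the weight, so the $\Z[\epsilon]$-algebra defined by (\ref{twisted}) is spanned by the squarefree monomials. Hence (\ref{twisted}) has finitely many solutions, and they consist of algebraic integers. Taking $\epsilon=1$, part (a) follows from Theorem~\ref{thmA}.

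Let $Y$ solve (\ref{Ysys}), and put $u=1/(1+Y)$ and $u'=Y/(1+Y)$. Then $u'^{\,2-A'}=u^{2-A}$. Choose $Q$ with $u=Q^{A'-2}$. Then $u'=\epsilon Q^{A-2}$ with $\epsilon^{2-A'}=1$, and the relation $u+u'=1$ becomes (\ref{twisted}). There are finitely many such $\epsilon$, hence finitely many $Y$. Part (b) follows from Theorem~\ref{thmA}.

Finally, let $Q$ be the positive solution of (\ref{Qsys}). By (a) it generates a real abelian field, which is totally real. Any conjugate $\widetilde Q$ of $Q$ is again a solution. Let $s$ be the maximum of the numbers $\varpi_c^{-1}\log(|\widetilde Q_c|/Q_c)$, attained at $c$. If $s>0$, then
\[
|\widetilde Q_c|^2\le e^{s(A'\varpi)_c}(Q^{A'})_c+e^{s(A\varpi)_c}(Q^A)_c<e^{2s\varpi_c}Q_c^2=|\widetilde Q_c|^2,
\]
which is absurd. So $s\le0$, and this proves (c). \qed

\appendix
\section*{Appendix A: The pair $(D_4,E_6)$}

Here $h+h'=18$. Put
\[
a=4+4\cos\frac\pi9+4\cos\frac{2\pi}9,\qquad\text{so that}\qquad a^3=12a^2-12a-8 .
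\]
With Bourbaki's numbering of $E_6$, the positive solution of (\ref{Qsys}) is as follows.
\[
\begin{array}{|c|c|c|}
\hline
\text{node of }E_6&\text{extremal node of }D_4&\text{central node of }D_4\\ \hline
1,\ 6&a&a(a-2)/2\\ \hline
3,\ 5&a(a+2)/2&a(a^2-2a-2)\\ \hline
4&3a^2&3a^2(a+2)^2/4\\ \hline
2&2a+1&a^2+4a+1\\ \hline
\end{array}
\]
Each of the eight distinct equations is checked by reducing it modulo the cubic relation.

\end{document}
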